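# Breathers for FPU-type chains: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arioli and Koch proved, with the aid of a computer, that large breathers with prescribed symmetries exist for thirteen choices of parameters in an FPU-type chain. We prove this theorem by hand, including the bounds on analyticity and decay. In twelve cases the breather comes from a local maximum of a quotient, held in place by an elementary inequality for sequences. The last case uses the linking theorem.

## 1. Introduction

This paper concerns time-periodic, spatially localized solutions (breathers) of the equation

$$\omega^2\ddot q_j=\phi'(q_{j+1}-q_j)-\phi'(q_j-q_{j-1})-\psi'(q_j),\qquad j\in\mathbb Z,\tag{1.1}$$

with $\phi(x)=\frac12\phi_2x^2+\frac13\phi_3x^3+\frac14\phi_4x^4$ and $\psi(x)=\frac12\psi_2x^2+\frac14\psi_4x^4$. We give a new proof of the existence theorem of Arioli and Koch [1, Theorem 1.1]. Write $\|q\|_\infty=\sup_{j,t}|q_j(t)|$.

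**Theorem 1.1.** *Fix a row of Table 1. Then (1.1) has a real solution $q$ of fundamental period $2\pi$, with $\|q\|_\infty>1$ and $q(-t)=(-1)^\tau q(t)$. If $\varpi=\pm$, then $q_{\sigma-j}=\varpi q_j$ for all $j$. The solution extends analytically to a strip $|\operatorname{Im}t|<T$ with $T>\log r$, where it satisfies $|q_j(t)|\le C\,7^{-|j|}$.*

| row | $\phi_2$ | $\phi_3$ | $\phi_4$ | $\psi_2$ | $\psi_4$ | $\omega$ | $\varpi$ | $\sigma$ | $\tau$ | $r$ | $\rho$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | $2^{-20}$ | 0 | 2 | 1/2 | 0 | 32/5 | + | 0 | 1 | 2 | 2 |
| 2 | $2^{-20}$ | 0 | 2 | 1/2 | 0 | 32/5 | − | 0 | 1 | 2 | 2 |
| 3 | 1/8 | 0 | 1 | 1/2 | 0 | 32/5 | + | 1 | 1 | 2 | 2 |
| 4 | 1/8 | 0 | 1 | 1/2 | 0 | 32/5 | − | 1 | 1 | 2 | 2 |
| 5 | −1 | 0 | −27/16 | 1 | 1 | 32/5 | − | 1 | 1 | 5/4 | 5/4 |
| 6 | −1 | 0 | 1 | 0 | 0 | 256/5 | − | 1 | 1 | 5/4 | 5/4 |
| 7 | −1 | 0 | 1 | 0 | 0 | 256/5 | + | 1 | 1 | 5/4 | 5/4 |
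| 8 | −1/32 | 0 | 1 | 1 | 1/2 | 32/5 | − | 1 | 1 | 17/16 | 2 |
| 9, 10 | −1/32 | 0 | 1 | 1 | 1/2 | 32/5 | + | 0 | 1 | 17/16 | 2 |
| 11 | $-2^{-20}$ | 0 | 1 | 1 | 1/2 | 32/5 | + | 0 | 1 | 17/16 | 2 |
| 12 | 1 | 0 | 1 | −1/2 | 0 | 32/5 | none | 1 | 1 | 9/8 | 9/8 |
| 13 | 1/4 | 2 | 4 | 8 | 0 | 64/9 | − | 1 | 0 | 9/8 | 9/8 |

*Table 1. The parameters of [1].*

Since $\rho^2<7$, the Fourier coefficients of $q$ satisfy $\sum_{j,k}|q_{j,k}|\,r^{|k|}\rho^{|2j-\sigma|}<\infty$. So $q$ belongs to the Banach space specified in [1].

**Remark 1.** Rows 9 and 10 give the same assertion. Row 12 prescribes no reflection symmetry, and we choose $\varpi=-$ there. Arioli and Koch also locate their solutions near given numerical data, and they prove separate theorems on stability and multi-breathers. We do not address these results, and our solutions need not coincide with theirs.

The proof in [1] uses validated numerics to show that a Newton-type map contracts near an approximate solution. Among the analytic results, the closest to ours are those of Flach [2] for homogeneous potentials, of Yoshimura and Doi [3] for strongly localized breathers with even potentials, and the variational constructions in [4–7]. We know of no earlier proof of Theorem 1.1 without a computer.

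For even potentials, we maximize the quartic part of the action divided by the square of its quadratic part. In rows 2, 3, 5 and 7, the symmetry favors two bumps, which can move apart along a maximizing sequence. So we prescribe where the largest amplitude occurs. A tie for the largest amplitude forces the quotient below the value of a simple trial chain, so this constraint is not active at the maximum.

Several ingredients are borrowed. The gap just described is a form of the Peierls–Nabarro barrier [8,9]. Constraints that turn out to be inactive are familiar from Mather's work [10]. Approximation by finite chains is standard [4,7], and linking was applied to lattices in [5]. Two of the trial profiles are those of Sievers and Takeno [11] and of Page [12]. The first inequality in Lemma 4.2 is a rounded version of a sharp Wirtinger inequality; see [13]. Our main contribution is the explicit estimates in Lemmas 3.1 and 4.3.

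Section 2 reduces the problem to finite chains. Section 3 treats rows 1–12, and Section 4 treats row 13.

## 2. Finite chains and limits

### 2.1. Notation

The average over a period $2\pi$ is denoted by $\langle\cdot\rangle$, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$. For a sequence $z$, we write $|z|$ for its $\ell^2$ norm and set $(\nabla z)_j=z_{j+1}-z_j$. Sums range over $\mathbb Z$ unless indicated otherwise. Given a chain $q$, define

$$x=\nabla q,\qquad V(q)=\sum_j\bigl[\phi(x_j)+\psi(q_j)\bigr],\qquad D=\langle|\dot q|^2\rangle,\qquad \mathbb L(q)=\tfrac12\omega^2D-\langle V(q)\rangle .$$

Let $X_n$ be the space of chains of $2\pi$-periodic $H^1$ functions that have the symmetries in Theorem 1.1 and vanish outside $\sigma-n\le j\le n$. These symmetries preserve $\mathbb L$. Thus a critical point of $\mathbb L$ on $X_n$ solves (1.1) for $\sigma-n\le j\le n$. Its energy is constant, and averaging gives

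$$E=\tfrac12\omega^2|\dot q|^2+V(q)=\omega^2D-\mathbb L(q).\tag{2.1}$$

### 2.2. Sums over bonds

Let $a\in\ell^2$ be nonnegative, and set $p_j=a_j^2$ and $b_j=a_j+a_{j+1}$. Squaring $b_j^2=(p_j+p_{j+1})+2a_ja_{j+1}$ and estimating the cross term, we get for every $\theta>0$

$$b_j^4\le(1+\theta)(p_j^2+p_{j+1}^2)+(6+2\theta+4/\theta)\,p_jp_{j+1}.\tag{2.2}$$

Let $\Pi=\sum_jp_jp_{j+1}$ and $\Gamma=\sum_{k\ge j+2}p_jp_k$. Since $|a|^4=\sum_jp_j^2+2\Pi+2\Gamma$, summing (2.2) yields

$$\sum_jb_j^4\le2(1+\theta)\bigl(|a|^4-2\Gamma\bigr)+(2-2\theta+4/\theta)\,\Pi .\tag{2.3}$$

Each term of $\Pi$ involves one even and one odd index. Taking $\theta=1$, we therefore have

$$\Pi\le\Bigl(\sum_{j\text{ odd}}p_j\Bigr)\Bigl(\sum_{j\text{ even}}p_j\Bigr)\le\tfrac14|a|^4,\qquad\sum_jb_j^4\le5|a|^4 .\tag{2.4}$$

### 2.3. The infinite chain

Define $\hat V$ by replacing every monomial in $\phi$ and $\psi$ by its absolute value, and set $\hat E=\frac12\omega^2|\dot q|^2+\hat V(q)$. This also makes sense for complex chains. Let $S=5|\phi_4|+\psi_4$ in rows 1–12, and $S=80$ in row 13.

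**Proposition 2.1.** *For all large $n$, let $q^n$ be a critical point of $\mathbb L$ on $X_n$. Assume that $|q^n(t)|$ is bounded and that $S\hat E\le K^2\omega^4$, uniformly in $n$ and $t\in\mathbb R$. Then a subsequence converges, in $C^1$ at each site, to a solution $q$ of (1.1). This solution is analytic for $|\operatorname{Im}t|<T_K=(K+\frac1{10})^{-1/2}$, and $q_j(t)=O(7^{-|j|})$ uniformly on each narrower strip.*

We will use that $T_{3/2}>\log2$ and $T_{18}>\log\frac54$.

**Proof.** By (1.1), the accelerations are uniformly bounded. So a subsequence converges to a solution $q$, by the Arzelà–Ascoli theorem. The assumed bounds hold for $q$ by Fatou's lemma. In particular, $q$ is an $\ell^2$-valued solution, and $\|q_j\|_\infty\to0$ as $|j|\to\infty$. We may assume that $q\ne0$.

In every row, $d=\min_{k\ge\tau}|k^2\omega^2-\psi_2|$ is at least $32|\phi_2|$. Inverting $\omega^2\partial_t^2+\psi_2$ in (1.1) gives

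$$d\,\|q_j\|_2\le\bigl(4|\phi_2|+o(1)\bigr)\max_{|i-j|\le1}\|q_i\|_2,\qquad|j|\to\infty .$$

So $s_k=\sup_{|j|\ge k}\|q_j\|_2$ satisfies $s_{k+1}\le s_k/7$ for large $k$. By (1.1), $\|\ddot q_j\|_2$ decays at the same rate. Hence $q_j$ and $\dot q_j$ are $O(7^{-|j|})$ uniformly on $\mathbb R$.

The equation is polynomial on complex $\ell^2$, so $q$ is holomorphic near any real $t_0$. For complex $t$, consider the Hermitian form

$$G(z)=\sum_j\Bigl[\bigl(|\phi_2|+|\phi_3x_j|+|\phi_4x_j^2|\bigr)|(\nabla z)_j|^2+\bigl(|\psi_2|+|\psi_4q_j^2|\bigr)|z_j|^2\Bigr].$$

Then $G(q)\le4\hat V(q)$. The Cauchy–Schwarz inequality and (2.4) give

$$G(z)\le\Lambda|z|^2,\qquad\Lambda=\tfrac15\omega^2+2(S\hat E)^{1/2}.$$

In rows 1–12 we used that $4|\phi_2|+|\psi_2|\le\omega^2/5$. In row 13 we used that $\frac14+2|x_j|+4|x_j|^2\le\frac12+8|x_j|^2$ and $10\le\omega^2/5$.

Along a ray from $t_0$, with arclength $s$, each of the two terms in $\hat E$ changes at a rate of at most $\sqrt{G(q)G(\dot q)}$. Thus

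$$\Bigl|\frac{d\hat E}{ds}\Bigr|\le\frac{\sqrt{8\Lambda}}{\omega}\,\hat E,\qquad\text{and so}\qquad\Bigl|\frac d{ds}\,\omega\sqrt{2/\Lambda}\Bigr|\le1 .$$

At $t_0$ we have $\omega\sqrt{2/\Lambda}\ge T_K$. This bounds $\hat E$ a priori for $|t-t_0|\le T<T_K$.

We can now view (1.1) as a linear equation with bounded coefficients $\phi'(x_j)/x_j$ and $\psi'(q_j)/q_j$. Gronwall's inequality bounds $(q,\dot q)$ in $\ell^2$, so the solution continues to the whole disk. The same inequality applies to the norms $\sup_j7^{\min(|j|,k)}|z_j|$, uniformly in $k$ and $t_0$. This gives the decay on the strip. **QED**

## 3. Even potentials

In this section we consider rows 1–12.

### 3.1. Barriers

**Lemma 3.1.** *Let $a\in\ell^2$ be nonnegative, and let $b_j=a_j+a_{j+1}$.*

*(a) If $b$ takes its maximum at two indices at distance at least $2$, then $\sum_jb_j^4\le4|a|^4$.*

*(b) If $b$ takes its maximum at two distinct indices, then $\sum_jb_j^4\le4.6125\,|a|^4$.*

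*(c) If $a$ takes its maximum at two distinct indices, then $\sum_j\bigl[a_j^4-\frac{27}{16}(\nabla a)_j^4\bigr]\le\frac13|a|^4$.*

**Proof.** For (a) and (b), let $|a|=1$. Since $\sum_jb_j^2\le4$, both claims hold if $\max b\le1$. This covers (a), because $b_j^2\le2(p_j+p_{j+1})$ and the two maximal bonds share no site.

In the remaining case of (b), we may assume that $b_{-1}=b_0>1$. Then $p_{-1}=p_1=:p$ and $p_0+p>\frac12$. Let $\varepsilon=1-p_0-2p$. Every site with $|j|\ge2$ is at distance at least $2$ from $0$ and from one of $\pm1$. So

$$\Gamma\ge p^2+\tfrac12\varepsilon,\qquad\Pi\le2pp_0+p\varepsilon+\tfrac14\varepsilon^2\le2p(1-2p)+\tfrac14\varepsilon .$$

Now (2.3) with $\theta=\frac45$ gives

$$\sum_jb_j^4\le3.6\,(1-2\Gamma)+5.4\,\Pi\le3.6+10.8\,p-28.8\,p^2\le4.6125 .$$

For (c), normalize so that $a_i=a_k=\max a=1$, with $i<k$. If $|a|^2\ge3$, then $\sum_ja_j^4\le|a|^2\le\frac13|a|^4$. Otherwise $|a|^2=2+2s^2$, with $s\ge0$ and $2s^2<1$. Then $\sum_ja_j^4\le2+4s^4$ and $a_{i-1}+a_{k+1}\le2s$. Hence

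$$\sum_j(\nabla a)_j^4\ge2(1-s)^4\ge\tfrac12(1-2s^2)^2,$$

where the last step amounts to $(2s-1)^2\ge0$. Since $\frac{27}{16}>\frac43$, the sum in (c) is at most

$$2+4s^4-\tfrac23(1-2s^2)^2=\tfrac13|a|^4 .$$

**QED**

### 3.2. Local maxima

Let $\mu=\psi_2+4\max(\phi_2,0)$. Then $\mu\ge0$ and $\omega^2-\mu>37$. We have $\mathbb L=\frac12Q-\frac14N$, where

$$Q=\sum_j\bigl\langle\omega^2\dot q_j^2-\mu q_j^2+|\phi_2|(q_{j+1}\pm q_j)^2\bigr\rangle,\qquad N=\sum_j\langle\phi_4x_j^4+\psi_4q_j^4\rangle,\tag{3.1}$$

and $\pm$ is the sign of $\phi_2$. The functions $q_j$ are odd, so Wirtinger's inequality gives $Q\ge(\omega^2-\mu)D\ge37\langle|q|^2\rangle$.

Let $\kappa>0$ be the minimum of $\langle\omega^2\dot f^2-\mu f^2\rangle$ over odd periodic $f\in H^1$ with $\|f\|_4=1$. By compactness it is attained at some $f_*$. Testing with a multiple of $\sin t$, and applying Wirtinger's inequality to $f_*$, we get

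$$\kappa^2\le\tfrac23(\omega^2-\mu)^2,\qquad\langle f_*^2\rangle\le\kappa/(\omega^2-\mu).\tag{3.2}$$

Define $R=\kappa^2N/Q^2$. We compare $R$ with a quotient for a sequence of amplitudes $a$.

- In rows 1, 4, 6 and 8–12, set $\nu=1$ and $a_j=\|q_j\|_4$ for all $j$.
- In rows 2, 3, 5 and 7, set $\nu=2$, with $a_j=\|q_j\|_4$ for $j\ge1$ and $a_j=0$ for $j\le0$.

Let $h_j=a_j+a_{j+1}$ and $W=\sum_j[\phi_4h_j^4+\psi_4a_j^4]$, except in row 5. There we set $h_j=a_j$ and let $W$ be the sum in Lemma 3.1(c). The definition of $\kappa$ and the triangle inequality in $L^4$ give

$$Q\ge\nu\kappa|a|^2,\qquad N\le\nu W.\tag{3.3}$$

For $\nu=2$, only the center of the chain needs checking. In row 2 we have $q_0=0$, and in rows 3 and 7 we have $x_0=0$. In row 5 the central bond contributes $16\phi_4a_1^4\le2\phi_4a_1^4$.

Table 2 specifies an index $m$, a threshold $B$, and a trial profile $\xi$. The profile is continued by zeros to the right, and by the reflection symmetry to the left.

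| rows | $m$ | $B$ | $(\xi_0,\xi_1,\dots)$ | $N(\xi)/\lvert\xi\rvert^4$ | $R(\xi f_*)$ exceeds |
|---|---|---|---|---|---|
| 1, 9–11 | 0 | $4\phi_4+\psi_4$ | $(2,-1)$ | $(164\phi_4+18\psi_4)/6^2$ | $4.5\phi_4+0.49\psi_4$ |
| 4, 6, 8, 12 | 0 | $4\phi_4+\psi_4$ | $(-6,6,-1)$ | $(25540\phi_4+2594\psi_4)/74^2$ | $4.4\phi_4+0.45\psi_4$ |
| 2, 3, 7 | 3 | $2.30625\phi_4$ | $(0,0,1,-6,6,-1)$ | $25540\phi_4/(2\cdot74^2)$ | $2.31\phi_4$ |
| 5 | 4 | $1/6$ | $(0,0,1,4,8,4,1)$ | $(676\phi_4+4610)/(2\cdot98^2)$ | $0.17$ |

*Table 2. Thresholds and trial profiles.*

To obtain the last column, note that (3.2) implies

$$R(\xi f_*)\ge\frac{N(\xi)}{|\xi|^4(1+\varepsilon)^2},\qquad\varepsilon=\frac{|\phi_2|}{\omega^2-\mu}\cdot\frac{\sum_j(\xi_{j+1}\pm\xi_j)^2}{|\xi|^2}.$$

The last fraction is always at most $4$. It equals $52/74$ in rows 3, 4, 12, and $52/98$ in row 5. So $\varepsilon<0.02$ in rows 5 and 12, and $\varepsilon<0.004$ otherwise. Since $\psi_4\le\phi_4/2$ outside row 5, we have $R(\xi f_*)>B$ in every row.

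**Proposition 3.2.** *For $n\ge6$, the functional $\mathbb L$ has a critical point on $X_n$ with*

$$0<Q=N<\kappa^2/B,\qquad D\le\frac{2\omega^2}{3B},\qquad h_m^2\ge\kappa/32 .$$

**Proof.** Consider the cone

$$\mathcal C=\{q\in X_n:\ h_m\ge h_j\text{ for all }j\ge0\},$$

which contains $\xi f_*$. The form $Q$ defines an equivalent Hilbert norm on $X_n$, and $N$ and the $h_j$ are weakly continuous on bounded sets. So $N$ attains a maximum on $\mathcal C\cap\{Q\le1\}$. By homogeneity, a maximizer $q$ also maximizes $R$ on $\mathcal C\setminus\{0\}$. In particular, $R(q)>B$.

Suppose that $h_j=h_m$ for some $j\ge0$ other than $m$. Then (3.3) and Lemma 3.1 give

$$R(q)\le\frac{W}{\nu|a|^4}\le B,$$

a contradiction. Here we use part (b) in rows 2, 3, 7, and part (c) in row 5. In the other rows $j\ge1$, and part (a) applies to the bond $j$ and its mirror image $\sigma-1-j$.

Only finitely many $h_j$ are not identically zero on $X_n$. Thus $q$ is an interior point of $\mathcal C$, and $R'(q)=0$. Rescale $q$ so that $N=Q$. Then $R'(q)=0$ becomes $\mathbb L'(q)=0$, and $Q=\kappa^2/R<\kappa^2/B$. The bound on $D$ follows from (3.2). Finally, $a_j\le h_m$ for all $j$, so (3.3) gives $\kappa|a|^2\le W\le32h_m^2|a|^2$. **QED**

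### 3.3. Proof of Theorem 1.1 for rows 1–12

We first check that these critical points satisfy the hypotheses of Proposition 2.1. Since $q$ is odd, it vanishes at $0$ and $\pi$, so $|q(t)|^2\le\frac{\pi^2}4D\le\frac52D$. Since $\mathbb L=Q/4>0$, we have $E\le\omega^2D$ by (2.1).

Outside row 5, we have $\hat V-V\le\frac15\omega^2|q|^2$. So $\hat E\le\frac32\omega^2D\le\omega^4/B$. As $S/B<\frac94$, we can take $K=\frac32$.

In row 5, we have $\hat V-V=2\Phi$, where $\Phi(q)=-\sum_j\phi(x_j)$ is convex. The equation reads $\omega^2\ddot q=\Phi'-\psi'(q)$, with $\Phi'$ the gradient with respect to the sites $1-n,\dots,n$. At a time when $\Phi(q(t))$ is maximal,

$$0\ge\omega^2\frac{d^2}{dt^2}\Phi\ge\Phi'\cdot\bigl(\Phi'-\psi'(q)\bigr),$$

so $|\Phi'|\le|\psi'(q)|$. By symmetry $q_j^2\le\frac12|q|^2$, and therefore at this time

$$4\Phi=q\cdot\Phi'+|x|^2\le5|q|^2+\tfrac12|q|^4 .$$

Here $D\le4\omega^2$ and $|q|^2\le10\omega^2$. Thus $\hat E\le29\omega^4+25\omega^2<30\omega^4$ at all times. As $S<10$, we can take $K=18$.

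Proposition 2.1 now gives a solution $q$ with the required symmetries, analyticity and decay. It is nonzero, since $h_m^2\ge\kappa/32$. Fatou's lemma gives $Q\le\kappa^2/B$, and testing (1.1) with $q$ gives $Q=N$. Hence

$$37\langle|q|^2\rangle\le Q=N\le32\,\|q\|_\infty^2\langle|q|^2\rangle,$$

so $\|q\|_\infty>1$.

Suppose that $q$ has period $2\pi/k$ with $k\ge2$. Rescaling time in the definition of $\kappa$ shows that $Q\ge4\kappa\sum_j\|q_j\|_4^2$. In every row, $5\max(\phi_4,0)+\psi_4\le6B$. So (2.4) gives

$$Q=N\le6B\Bigl(\frac Q{4\kappa}\Bigr)^2\le\tfrac38Q,$$

which is impossible. **QED**

## 4. A potential with a cubic term

In row 13 we have $\omega^2=4096/81=50.5679\ldots$, $\psi(x)=4x^2$, and

$$\phi(x)=x^4+\tfrac23x^3+\tfrac18x^2\ge0,\qquad\phi'(x)=x\bigl(2x+\tfrac12\bigr)^2,\qquad\phi''\ge-\tfrac1{12}.$$

In particular, $V$ is convex.

### 4.1. Critical points

We use the following form of Rabinowitz's linking theorem [14, Theorem 5.3]. Let $J$ be a $C^1$ functional on a Banach space $Y\oplus Z$, with $\dim Y<\infty$, that satisfies the Palais–Smale condition. Assume that $J\le0$ on $Y$, that $J$ has a positive lower bound on some sphere about $0$ in $Z$, and that $J\to-\infty$ at infinity on $Y\oplus\mathbb Re$ for some nonzero $e\in Z$. Then $J$ has a positive critical value not exceeding $\max_{Y\oplus\mathbb Re}J$.

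**Proposition 4.1.** *For $n\ge2$, the functional $\mathbb L$ has a critical point on $X_n$ with $0<\mathbb L<16.4$ and $D<2.62$.*

**Proof.** Write $q=\bar q+v$ and $x=\bar x+y$, where bars denote time averages. For every $q\in X_n$,

$$3\mathbb L(q)-\mathbb L'(q)(q+\bar q)=\tfrac12\omega^2D-4\langle|v|^2\rangle+4|\bar q|^2+\sum_j\bigl\langle x_j^4-\tfrac18x_j^2+\bar x_j\phi'(x_j)\bigr\rangle .$$

At each bond, omitting the index,

$$\langle x^4+\bar x\phi'(x)\rangle=\bigl\langle y^2\bigl[(y+4\bar x)^2+2\bar x^2+2\bar x\bigr]\bigr\rangle+\bar x^4+\bar x\phi'(\bar x)\ge-\tfrac12\langle y^2\rangle .$$

Using $|\nabla z|\le2|z|$ and Wirtinger's inequality, we obtain

$$3\mathbb L(q)-\mathbb L'(q)(q+\bar q)\ge\tfrac12(\omega^2-13)D+\tfrac72|\bar q|^2 .\tag{4.1}$$

So Palais–Smale sequences are bounded. They have convergent subsequences, since $\mathbb L'$ is a compact perturbation of a linear isomorphism.

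Let $Y$ consist of the time-independent chains in $X_n$, and $Z$ of those with average zero. Then $\mathbb L\le0$ on $Y$. Since $\omega^2>9$, it has a positive lower bound on a small sphere in $Z$. Take $e=\xi\cos t$, with $\xi$ from the second line of Table 2. For real $z$ and $A$,

$$\langle\phi(z+A\cos t)\rangle=\phi(z)+\tfrac14\phi''(z)A^2+\tfrac38A^4\ge\tfrac38A^4-\tfrac1{48}A^2 .$$

Since $|\xi|^2=74$ and $|\nabla\xi|^2=244$, we get for $c\in Y$

$$\mathbb L(c+se)\le\tfrac14\bigl[74(\omega^2-8)+\tfrac{244}{12}\bigr]s^2-\tfrac38\cdot25540\,s^4-4|c|^2\le\frac{3170.4^2}{24\cdot25540}<16.4 .$$

The linking theorem gives the critical point, and (4.1) gives $D<98.4/(\omega^2-13)<2.62$. **QED**

### 4.2. The central amplitude

**Lemma 4.2.** *Let $f\in H^1$ be $2\pi$-periodic, and set $a=\min_{c\in\mathbb R}\|f-c\|_4$ and $p=\frac54\langle\dot f^2\rangle$. Then*

$$a^2\le p,\qquad a^4\le0.648\,\|f\|_\infty^2\,p .$$

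**Proof.** We may assume that $p>0$. Subtract a constant so that $f$ has range $[-A,A]$; this does not increase $\|f\|_\infty$. The range is traversed at least twice per period, so

$$\Bigl\langle|\dot f|\sqrt{A^4-f^4}\Bigr\rangle\ge\frac{2I}\pi A^3,\qquad I=\int_0^1\sqrt{1-s^4}\,ds=\frac{\Gamma(1/4)^2}{6\sqrt{2\pi}}=0.8740\ldots$$

The Cauchy–Schwarz inequality gives $a^4\le\langle f^4\rangle\le A^4-\gamma A^6/p$, with $\gamma=5I^2/\pi^2>0.386$. The right side is at most $4p^2/(27\gamma^2)\le p^2$. It is also at most $A^2p/(4\gamma)\le0.648A^2p$. **QED**

Let $a_j$ and $p_j$ denote these quantities for $f=q_j$.

**Lemma 4.3.** *The critical point in Proposition 4.1 satisfies $a_1^4>0.65\,p_1$.*

**Proof.** Write $q_j=u_j+c_j$, where $c_j$ is the unique constant for which $\|u_j\|_4=a_j$. Then $u,c\in X_n$ and $\langle u_j^3\rangle=0$. Set $w=\nabla u$, $b_j=a_j+a_{j+1}$, and

$$M=\sum_{j\ge1}p_j=\tfrac58D,\qquad F=\tfrac12\sum_jb_j^4=8a_1^4+\sum_{j\ge1}b_j^4 .$$

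Then $0<M<1.65$ and $\sum_jb_j^2\le8M$. By (2.4) we also have $F\le10M^2$. We derive two lower bounds on $F$, and show that one of them fails if $a_1^4\le0.65p_1$.

The condition $\langle u_j^3\rangle=0$ has two consequences. First, $\delta\mapsto\|u_j+\delta\|_4^2$ has derivative zero at $0$ and second derivative at most $6$. So $\|u_j-c_j\|_4^2\le a_j^2+3c_j^2$, and

$$\langle q_j(u_j-3c_j)\rangle=\langle(u_j-c_j)^2\rangle-4c_j^2\le p_j .\tag{4.2}$$

Second, $w_j$ is a convex combination of $b_ju_{j+1}/a_{j+1}$ and $-b_ju_j/a_j$, where a term with zero denominator is omitted. Each of these functions has $L^4$ norm $b_j$ and third moment zero. The polynomial $P_\delta(s)=s^4+4\delta s^3+6\delta^2s^2$ is convex, so

$$\langle P_\delta(w_j)\rangle\le b_j^4+6\delta^2b_j^2 .\tag{4.3}$$

We also use the identity

$$4P_{1/8}(s)-(s-3z)\phi'(s+z)=\tfrac1{12}\bigl(12z^2+3z+(16z+1)s\bigr)^2+\tfrac1{24}(8z-1)^2s^2\ge0 .$$

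Together with (4.2) and (4.3), it gives

$$0=\mathbb L'(q)(u-3c)\ge\tfrac85\omega^2M-16M-8F-3M .$$

Next, $\mathbb L$ is concave on $u+Y$ and has a critical point at $q$. Since $\phi\le P_{1/6}$, it follows from (4.3) that

$$16.4>\mathbb L(q)\ge\mathbb L(u)\ge\tfrac45\omega^2M-8M-2F-\tfrac43M .$$

The last two inequalities imply

$$F\ge7.73\,M,\qquad F\ge15.56\,M-8.2 .\tag{4.4}$$

In particular $M>0.75$, because $F\le10M^2$.

Suppose now that $a_1^4\le0.65p_1$. Summing (2.2) over $j\ge1$, with $\theta=1$ and $a_j^2\le p_j$, we get

$$F\le5.2p_1-2p_1^2+4M^2+4\sum_{j\ge1}p_jp_{j+1}.$$

Let $p=\max(p_1,M/2)$. By the first inequality in (2.4), the last sum is at most $p(M-p)$. Since $M/2<1.3$, we also have $5.2p_1-2p_1^2\le5.2p-2p^2$. Thus

$$F\le4M^2+(5.2+4M)p-6p^2\le g(M),\qquad g(M)=4M^2+\tfrac1{24}(5.2+4M)^2 .$$

The function $g$ is convex, and

$$g(0.75)<5.1,\qquad g(1.05)<8.1,\qquad g(1.65)<16.7 .$$

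Comparing values at the endpoints, we find that $g(M)<7.73M$ on $[0.75,1.05]$, and $g(M)<15.56M-8.2$ on $[1.05,1.65]$. This contradicts (4.4). **QED**

### 4.3. Proof of Theorem 1.1 for row 13

For the critical points in Proposition 4.1, the identity (2.1) gives $4|q|^2\le E<2.62\,\omega^2$. Since $34s^2-24s+\frac{17}4>0$ for all real $s$, we have $\hat V\le35V$. So $S\hat E\le80\cdot35\,E<146\,\omega^4$, and Proposition 2.1 applies with $K=18$. It gives a solution $q$ with the required symmetries, analyticity and decay.

On the finite chains, Lemmas 4.2 and 4.3 give $0.65p_1<a_1^4\le p_1^2$, and $p_1\le M<1.65$. By $C^1$ convergence at site $1$, the limit satisfies

$$a_1^4\ge0.65\,p_1,\qquad0.65\le p_1\le1.65 .$$

Lemma 4.2 now yields $\|q_1\|_\infty^2\ge0.65/0.648>1$.

If $q$ had period $2\pi/k$ with $k\ge2$, then Lemma 4.2, applied to $t\mapsto q_1(t/k)$, would give $a_1^4\le p_1^2/16<0.65p_1$. So the fundamental period is $2\pi$. **QED**

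## References

[1] G. Arioli, H. Koch, *Some breathers and multi-breathers for FPU-type chains*, arXiv:1809.04311 (2018).

[2] S. Flach, *Existence of localized excitations in nonlinear Hamiltonian lattices*, Phys. Rev. E **51**, 1503–1507 (1995).

[3] K. Yoshimura, Y. Doi, *Existence of odd, even, and multi-pulse discrete breathers in infinite Fermi-Pasta-Ulam lattices*, J. Differ. Equations **298**, 560–608 (2021).

[4] G. Arioli, F. Gazzola, *Periodic motions of an infinite lattice of particles with nearest neighbor interaction*, Nonlin. Anal. TMA **26**, 1103–1114 (1996).

[5] G. Arioli, A. Szulkin, *Periodic motions of an infinite lattice of particles: the strongly indefinite case*, Ann. Sci. Math. Québec **22**, 97–119 (1998).

[6] S. Aubry, G. Kopidakis, V. Kadelburg, *Variational proof for hard discrete breathers in some classes of Hamiltonian dynamical systems*, Discrete Contin. Dyn. Syst. B **1**, 271–298 (2001).

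[7] A. Pankov, *Travelling Waves and Periodic Oscillations in Fermi-Pasta-Ulam Lattices*, Imperial College Press (2005).

[8] Y.S. Kivshar, D.K. Campbell, *Peierls-Nabarro potential barrier for highly localized nonlinear modes*, Phys. Rev. E **48**, 3077–3081 (1993).

[9] M. Jenkinson, M.I. Weinstein, *On-site and off-site bound states of the discrete nonlinear Schrödinger equation and the Peierls-Nabarro barrier*, arXiv:1405.3892 (2014).

[10] J.N. Mather, *Variational construction of connecting orbits*, Ann. Inst. Fourier **43**, 1349–1386 (1993).

[11] A.J. Sievers, S. Takeno, *Intrinsic localized modes in anharmonic crystals*, Phys. Rev. Lett. **61**, 970–973 (1988).

[12] J.B. Page, *Asymptotic solutions for localized vibrational modes in strongly anharmonic periodic systems*, Phys. Rev. B **41**, 7835–7838 (1990).

[13] G. Croce, B. Dacorogna, *On a generalized Wirtinger inequality*, Discrete Contin. Dyn. Syst. **9**, 1329–1341 (2003).

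[14] P.H. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS Regional Conference Series **65**, Amer. Math. Soc. (1986).
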